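\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Cayley-tree POTP via weighted cuts]
{Cayley-tree pseudo-orbit tracing: a short proof via weighted cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
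We give a short proof of Xu's theorem that a finitely generated group is
virtually free exactly when its full shift has Cayley-tree POTP, and exactly
when all its compact actions with POTP have Cayley-tree POTP.  The original
proof quotes the characterization of virtually free groups by quasi-trees.
Here the required action on a tree is built directly, from a real-valued
weight on cuts, one compactness argument and a count.  Only the basic
Bass--Serre correspondence is assumed.  The same construction yields Xu's
classification of coset full shifts over commensurated subgroups, without
any structure theory of locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cayley-tree POTP and virtual freeness}

The pseudo-orbit tracing property (POTP) says that approximate orbits stay
near true ones.  For group actions it was studied in
\cite{OsipovTikhomirov,ChungLee}.  Xu \cite{Xu} introduced a stronger
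property, in which an approximate orbit is tested only on a spanning tree of
a Cayley graph.

Let $\Gamma$ be a group with a finite symmetric generating set $S$.  Loops
play no role, so we take $e\notin S$.  The Cayley graph $C_S$ has the edges
$\{g,ag\}$, where $g\in\Gamma$ and $a\in S$.  Suppose that $\Gamma$ acts by
homeomorphisms on a compact metric space $(X,d)$, and let $H$ be a spanning
subgraph of $C_S$.  An \emph{$(H,\delta)$-pseudo-orbit} is a family
$(x_g)_{g\in\Gamma}$ in $X$ with
\[
 d(ax_g,x_{ag})<\delta\qquad\text{whenever }\{g,ag\}\in E(H).
\]
A point $z$ \emph{$\varepsilon$-traces} it if $d(gz,x_g)<\varepsilon$ for all
$g$.  We speak of \emph{$H$-POTP} if each $\varepsilon>0$ admits a $\delta>0$
for which all $(H,\delta)$-pseudo-orbits are $\varepsilon$-traced.
\emph{Ordinary POTP} is the case $H=C_S$.  \emph{Cayley-tree POTP} means
$T$-POTP for some $S$ and some spanning tree $T\subseteq C_S$.  The
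\emph{stretch} of such a tree is
$\operatorname{str}_S(T)=\sup_{a\in S,\,g\in\Gamma}d_T(g,ag)$.

For a finite alphabet $\mathcal A$, the group acts on the full shift
$\mathcal A^\Gamma$ by $(\sigma_gx)(h)=x(hg)$.  Our main purpose is to
reprove the following result.

\begin{thma}[{\cite[Theorem~1]{Xu}}]
\label{thm:universal}
For a finitely generated group $\Gamma$ and a finite alphabet with
$|\mathcal A|\geq2$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is virtually free;
\item $\operatorname{str}_S(T)<\infty$ for some $S$ and some spanning tree
$T\subseteq C_S$;
\item $\mathcal A^\Gamma$ has Cayley-tree POTP;
\item ordinary POTP implies Cayley-tree POTP for all actions of $\Gamma$ on
compact metrizable spaces.
\end{enumerate}
\end{thma}

The deep implication is (ii)$\Rightarrow$(i), because $\Gamma$ does not act
on $T$.  It goes back to Woess \cite{Woess}, whose argument depends on
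Stallings' theorem and accessibility.  Xu quotes it from Antol\'{\i}n
\cite[Theorem~4.7]{Antolin}, who relies instead on a theorem of Dunwoody
\cite{Dunwoody} about almost invariant functions.  Diekert and Wei\ss{}
\cite{DiekertWeiss} gave a self-contained route through optimally nested
cuts, followed by a study of the blocks of the structure tree and their
ends.  We prove the implication from scratch, and use neither ends, blocks
nor accessibility.

\subsection{Replacement paths and coset full shifts}

We also prove the two theorems of \cite{Xu} that refine
Theorem~\ref{thm:universal}.  Write $[u,v]_T$ for the geodesic in a tree $T$,
and put
\[
 \mathcal R_S(T)=\{agv^{-1}:a\in S,\ g\in\Gamma,\ v\in[g,ag]_T\}.
\]
For a nonempty subshift $X$, let $P_\ell(X)$ be the group of all $p$ such
that $x(ph)=x(h)$ for all $x\in X$ and $h\in\Gamma$.  For a subgroup $P$ and
a subset $E$ of $\Gamma$, put $P\backslash E=\{Pg:g\in E\}$.

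\begin{thma}[{\cite[Theorem~2]{Xu}}]
\label{thm:replacement}
Fix a spanning tree $T\subseteq C_S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For an action on a zero-dimensional compact metrizable space, $T$-POTP
is equivalent to ordinary POTP together with equicontinuity of the maps
$x\mapsto rx$, $r\in\mathcal R_S(T)$.
\item For a nonempty subshift $X$, this equicontinuity is equivalent to
finiteness of $P_\ell(X)\backslash c\mathcal R_S(T)$ for all $c\in\Gamma$.
Moreover, $X$ has $T$-POTP exactly when it is of finite type and these sets
are finite.
\end{enumerate}
\end{thma}

The \emph{coset full shift} $\mathcal A^{P\backslash\Gamma}$ consists of the
configurations that are constant on each coset $Pg$.  The \emph{orbital
graph} $\mathcal O_S(\Gamma,P)$ has vertex set $P\backslash\Gamma$ and edges
$\{Pg,Pag\}$, $a\in S$.  Two subgroups are \emph{commensurable} if their
intersection is of finite index in each, and $P$ is \emph{commensurated} if
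it is commensurable with all its conjugates.  In that case the
\emph{Schlichting completion} $\Gamma//P$ is the closure of the image of
$\Gamma$ in $\Sym(P\backslash\Gamma)$ under pointwise convergence.

\begin{thma}[{\cite[Theorem~3]{Xu}}]
\label{thm:commensurated}
Let $P$ be a finitely generated commensurated subgroup of a finitely
generated group $\Gamma$.  If $|\mathcal A|\geq2$, these conditions are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal A^{P\backslash\Gamma}$ has Cayley-tree POTP;
\item $\mathcal O_S(\Gamma,P)$ is quasi-isometric to a tree for some,
equivalently every, $S$;
\item $\Gamma//P$ has a continuous, proper, cocompact action on a locally
finite tree;
\item $\Gamma$ is the fundamental group of a finite graph of groups in which
all vertex and edge groups are commensurable with $P$.
\end{enumerate}
\end{thma}

The proof in \cite{Xu} calls on theorems of Antol\'{\i}n, of Berger and
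Seymour \cite{BergerSeymour}, and of Cornulier \cite{Cornulier}, and it
treats two-ended groups separately.  Proposition~\ref{prop:tree} below
replaces all of these.

\subsection{Weighted cuts and earlier work}

We let every pair of vertices separated by a cut contribute to its weight,
with a contribution that decays exponentially in the distance.  Cuts that
cannot be assembled from lighter ones turn out to be nested, and they
generate all cuts.

The existence of invariant nested generating sets is due to Dicks and
Dunwoody \cite[II.2.20]{DicksDunwoody}.  The closest precedent for our
approach is the Bowditch--Dunwoody argument \cite[\S8]{Bowditch}, which
builds on Bergman's norm \cite{Bergman} and on \cite{DunwoodySwenson}; see
Dicks \cite{Dicks} for an exposition and \cite[Theorem~3.20]{Ishikura} for a
variant.  The use of irreducible cuts and the corner argument of
Lemma~\ref{lem:nested} come from that work.  There the norm is ordered
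lexicographically, and generation is deduced from well-ordering.

Two steps are different here.  First, the weight is a real number, and
generation follows by taking the limit of a minimizing sequence, in the
manner of Brezis and Lieb \cite{BrezisLieb}.  This needs no well-ordering
theorem and no finiteness lemma for connected cuts as in
\cite{ThomassenWoess}.  Second, we keep just the translates of finitely many
irreducible cuts and count those that separate two vertices.  The count shows
at once that the dual tree is quasi-isometric to the graph, so its vertex
stabilizers need no separate analysis.  The dual tree itself is Dunwoody's
\cite{Dunwoody}, and our hypothesis is a form of Manning's bottleneck
property \cite{Manning}.

On the dynamical side, the estimate along a path and the device of splicing
two orbits across a tree edge are taken from \cite{Xu}.  A single splice
replaces the equivalence relation on $\Gamma\times\Gamma$ used in
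\cite[Theorem~4.1]{Xu}.  Our proof of Theorem~\ref{thm:replacement} is a
condensed form of Xu's, and the last step of
Theorem~\ref{thm:commensurated} follows \cite[Lemma~5.2]{Xu}.  The
applications given in \cite{Xu}, including the strong topological Rokhlin
property, are not revisited.

\subsection*{Organization}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:cuts}
constructs the tree.  The proof of Theorem~\ref{thm:universal} is completed
in Section~\ref{sec:free}.  Section~\ref{sec:relative} proves
Theorems~\ref{thm:replacement} and~\ref{thm:commensurated}.

\section{Preliminaries}
\label{sec:prelim}

Paths may repeat vertices.  In a graph, $N_R(x)$ is the closed ball of radius
$R$ about $x$.  We write $\Gamma_n$ for the ball $N_n(e)$ in $C_S$.  The
group acts on $C_S$ by $k\cdot g=gk^{-1}$, and likewise on the orbital
graphs.

\subsection{Actions on trees}

The following is the only outside theorem that we use.

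\begin{theorem}[{\cite[Chapter~I, Theorems~4, 12 and~13]{Serre}}]
\label{thm:BS}
If a group acts on a tree without inversions, then it is the fundamental
group of a graph of groups on the quotient graph, with stabilizers as vertex
and edge groups.  Every graph of groups arises in this way.  If the action is
also free, then the group is free.
\end{theorem}

Inversions can be removed by subdividing the edges.  An action on a graph is
\emph{cocompact} if the quotient is finite.  The next lemma is classical
\cite{KPS}, and we recall the usual proof.

\begin{lemma}
\label{lem:KPS}
A group acting cocompactly on a tree with finite vertex stabilizers is
virtually free.
\end{lemma}

\begin{proof}
The group is the fundamental group of a finite graph of finite groups.  Let
each vertex group act freely on $\{1,\dots,n\}$, where $n$ is a common
multiple of their orders.  Any two free actions of an edge group on this set
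are conjugate.  So we can make the actions agree along a maximal subtree, and
send each stable letter to a conjugating permutation.  This defines a
homomorphism to $\Sym(n)$ that is injective on vertex groups.  Its kernel has
finite index and acts freely on the tree.
\end{proof}

\subsection{Pseudo-orbits and subshifts}

Let $g=v_0,\dots,v_n=ag$ be a path in $C_S$.  Write $v_i=b_iv_{i-1}$ and
$r_i=agv_i^{-1}$, so that $r_{i-1}=r_ib_i$.  For any family $(x_h)$, the
points $r_ix_{v_i}$ run from $ax_g$ to $x_{ag}$.  Hence
\begin{equation}
 d(ax_g,x_{ag})\leq\sum_{i=1}^n
 d\bigl(r_i(b_ix_{v_{i-1}}),\,r_ix_{v_i}\bigr).
 \label{eq:telescope}
\end{equation}
If $n\leq L$, all $r_i$ lie in the finite set $\Gamma_L$.  By uniform
continuity, the right side is then uniformly small once the errors
$d(b_ix_{v_{i-1}},x_{v_i})$ are small.  This holds for any $a\in\Gamma$, so
ordinary POTP does not depend on $S$, as observed in
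\cite{OsipovTikhomirov}.  By compactness, none of the tracing properties
depends on the compatible metric.

A \emph{subshift} is a closed invariant set $X\subseteq\mathcal A^\Gamma$.
It is of \emph{finite type} (an SFT) if, for some $n$, it contains every $z$
such that each $\sigma_gz$ agrees on $\Gamma_n$ with a point of $X$.  The
following is one half of \cite[Theorem~3.2]{ChungLee}.

\begin{lemma}
\label{lem:SFT}
Every SFT, and in particular the full shift, has ordinary POTP.
\end{lemma}

\begin{proof}
Fix a large $n$.  In a sufficiently fine pseudo-orbit,
$x_g(ha)=x_{ag}(h)$ for all $h\in\Gamma_n$ and $a\in S$.  Removing letters
from the right gives $x_g(h)=x_{hg}(e)$ for $h\in\Gamma_n$.  Put
$z(g)=x_g(e)$.  Then $\sigma_gz$ agrees with $x_g$ on $\Gamma_n$, so $z$ lies
in the SFT and traces the pseudo-orbit.
\end{proof}

\section{Weighted cuts and invariant trees}
\label{sec:cuts}

In this section $Y$ is a connected locally finite graph with vertex set $V$,
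and $G$ is a group acting on $Y$ transitively on $V$.  Fix $o\in V$ and an
upper bound $k\geq1$ for the degrees.

\subsection{Irreducible cuts}

Put $t=1/(2k)$.  For $A\subseteq V$, let $\partial A$ be the set of all pairs
$\{x,y\}$, adjacent or not, with $x\in A$ and $y\notin A$.  Define
\[
 w(x,y)=t^{d_Y(x,y)},\qquad
 \wt A=\sum_{\{x,y\}\in\partial A}w(x,y).
\]
We call $A$ a \emph{cut} if $\partial A$ contains only finitely many edges.
This is equivalent to $\wt A<\infty$.  Indeed, each edge in $\partial A$
contributes $t$.  Conversely, a geodesic from $x\in A$ to $y\notin A$ crosses
an edge $uv\in\partial A$, and then $w(x,y)=t\,w(x,u)\,w(v,y)$.  Since
$\sum_xw(x,u)\leq\sum_n(kt)^n=2$, each such edge accounts for at most $4t$.

The cuts form a Boolean algebra.  The weight $\wt A$ is invariant under $G$
and under complementation, and it is positive unless $A$ is $\emptyset$ or
$V$.

\begin{definition}
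A cut $A\neq\emptyset,V$ is \emph{irreducible} if it is not the symmetric
difference of two cuts of weight less than $\wt A$.
\end{definition}

Translates and complements of irreducible cuts are irreducible.

\begin{lemma}
\label{lem:nested}
Any two irreducible cuts $A,B$ are nested: one of the four corners
$A\cap B$, $A\setminus B$, $B\setminus A$, $V\setminus(A\cup B)$ is empty.
\end{lemma}

\begin{proof}
Suppose that no corner is empty.  Passing to complements, we may assume that
$A\cap B$ is a corner of least weight.  Comparing the contributions of each
pair of vertices gives
\[
 \wt{A\setminus B}+\wt{B\setminus A}
 =\wt A+\wt B-2\sum_{x\in A\cap B,\ y\notin A\cup B}w(x,y)
 <\wt A+\wt B.
\]
By symmetry we may assume $\wt{A\setminus B}<\wt A$.  Then also
$\wt{A\cap B}<\wt A$, and $A=(A\cap B)\sd(A\setminus B)$ is not irreducible.
\end{proof}

\begin{lemma}
\label{lem:generate}
Every cut belongs to the Boolean algebra $\mathcal B$ generated by the
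irreducible cuts.
\end{lemma}

\begin{proof}
Otherwise let $m$ be the infimum of the weights of the cuts outside
$\mathcal B$, and choose cuts $A_n\notin\mathcal B$ with $\wt{A_n}\to m$.
After translating, we may assume that $A_n$ contains $o$ and omits a
neighbor of $o$.  Pass to a subsequence along which this neighbor is fixed
and the sets $A_n$ converge pointwise to a set $A$.  Then
$A\neq\emptyset,V$, and Fatou's lemma gives $0<\wt A\leq m$.  Either $A$ is
irreducible, or it is the symmetric difference of two cuts of weight less
than $m$.  In both cases $A\in\mathcal B$.

Now $\partial(A_n\sd A)=\partial A_n\sd\partial A$, and each pair in
$\partial A$ eventually lies in $\partial A_n$.  By dominated convergence,
\[
 \wt{A_n\sd A}=\wt{A_n}+\wt A
 -2\sum_{\{x,y\}\in\partial A_n\cap\partial A}w(x,y)
 \longrightarrow m-\wt A<m.
\]
Thus $A_n\sd A\in\mathcal B$ for large $n$.  It follows that
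$A_n\in\mathcal B$, a contradiction.
\end{proof}

\subsection{From bottlenecks to a tree}

\begin{definition}
The graph $Y$ \emph{has bottlenecks} if there is $R$ with the following
property.  Any two vertices $x,y$ are joined by a path $\gamma$ such that
every path from $x$ to $y$ meets $N_R(z)$ for every vertex $z$ of $\gamma$.
\end{definition}

\begin{proposition}
\label{prop:tree}
If $Y$ has bottlenecks, then $G$ acts cocompactly on a locally finite tree
$Z$, and there is an equivariant quasi-isometry $\phi:V\to V(Z)$ whose image
has convex hull $Z$.
\end{proposition}

\begin{proof}
We may assume that $Y$ has an edge.

\emph{Choosing the cuts.}
Delete all edges with an endpoint in $N_R(o)$.  This leaves finitely many
components, each of which is a cut.  By Lemma~\ref{lem:generate}, they are
Boolean combinations of a finite set $\mathcal F$ of irreducible cuts.
Choose $r$ so that the boundary edges of all members of $\mathcal F$ lie in
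$N_r(o)$, and put $M=|N_r(o)|$.  Let $\mathcal E$ consist of the translates
of members of $\mathcal F$ and their complements.  Put
\[
 \rho(x,y)=|\{A\in\mathcal E:x\notin A,\ y\in A\}|.
\]
The boundary edges of a member of $\mathcal E$ determine it up to
complement, and their endpoints lie within $2r$ of one another.  So each edge
lies in the boundary of only finitely many members, and $\rho$ is finite.

Let $x\neq y$, and let $z=go$ be a vertex of the corresponding path $\gamma$.
Deleting the edges that meet $N_R(z)$ disconnects $x$ from $y$.  Hence some
$A\in g\mathcal F$ separates $x$ from $y$.  The boundary edges of $A$ lie in
$N_r(z)$, so a given pair $\{A,A^c\}$ arises from at most $M$ vertices $z$.
Since $\gamma$ has more than $d_Y(x,y)$ distinct vertices,
\begin{equation}
 \rho(x,y)\geq d_Y(x,y)/M.
 \label{eq:count}
\end{equation}

\emph{The dual tree.}
An \emph{orientation} is a set $\omega\subseteq\mathcal E$ that contains
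exactly one member of each pair $\{A,A^c\}$, whose members intersect
pairwise, and for which $K(\omega)=\{A\in\omega:o\notin A\}$ is finite.  As
$\rho$ is finite, the last condition does not depend on $o$.  Join two
orientations by an edge if they differ on exactly one pair.  The group $G$
acts on this graph, and
\[
 \phi(x)=\{A\in\mathcal E:x\in A\}
\]
defines an equivariant map into it.

Two members of $K(\omega)$ intersect and both omit $o$, so by
Lemma~\ref{lem:nested} one contains the other.  Thus $K(\omega)$ is a finite
chain, and it is empty only for $\omega=\phi(o)$.  Replacing
$A\in K(\omega)$ by $A^c$ yields an orientation exactly when no other member
of $\omega$ is contained in $A$, that is, when $A$ is the least member of the
chain.  So $|K|$ changes by one along each edge, and each
$\omega\neq\phi(o)$ has exactly one neighbor with smaller $|K|$.  The graph
is therefore a tree, in which $\omega$ has distance $|K(\omega)|$ from
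$\phi(o)$.  By equivariance, the distance from $\phi(x)$ to $\phi(y)$ is
$\rho(x,y)$.

Let $Z$ be the union of the segments $[\phi(x),\phi(y)]$ over all edges $xy$
of $Y$.  It is connected, so it is the convex hull of $\phi(V)$.  Each
segment is a translate of one of the finitely many with $x=o$.  Hence the
action on $Z$ is cocompact, and the segments have bounded length.  With
\eqref{eq:count}, this makes $\phi$ a quasi-isometry to $Z$.  By
\eqref{eq:count} again, each vertex of $Z$ lies on only finitely many
segments, so $Z$ is locally finite.
\end{proof}

\section{Full shifts and virtual freeness}
\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
(i)$\Rightarrow$(ii).
Let $F$ be a free subgroup of finite index.  Choose a basis of $F$, which is
finite, and representatives $e=c_0,\dots,c_n$ of the cosets $cF$.  Let $S$
consist of the basis, $c_1,\dots,c_n$, and their inverses.  Form $T$ from the
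Cayley tree of $F$ by attaching the leaves $c_1f,\dots,c_nf$ to each
$f\in F$.  Right multiplication by $F$ preserves $T$ and has finitely many
orbits on the edges of $C_S$.  So $T$ has finite stretch.

(ii)$\Rightarrow$(iv).
Apply \eqref{eq:telescope} to the paths $[g,ag]_T$, whose lengths are
bounded.  Given $\eta>0$, it provides $\delta>0$ such that every
$(T,\delta)$-pseudo-orbit is a $(C_S,\eta)$-pseudo-orbit.  Thus ordinary POTP
implies $T$-POTP.

(iv)$\Rightarrow$(iii).
This follows from Lemma~\ref{lem:SFT}.

(iii)$\Rightarrow$(ii).
Suppose that $\mathcal A^\Gamma$ has $T$-POTP, and let $0,1$ be two symbols.
Choose $\varepsilon$ so that $\varepsilon$-close configurations agree on
$S\cup\{e\}$, and take the corresponding $\delta$.  Choose a finite
$D\subseteq\Gamma$ so that configurations agreeing on $D$ are $\delta$-close.

Let $q=ag$ with $a\in S$, and let $y$ be the configuration equal to $1$ at
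$q$ and to $0$ elsewhere.  Any edge $\{u,v\}$ of $[g,q]_T$ divides $T$ into
two sides.  Put $x_h=\sigma_hy$ on the side of $q$, and let $x_h$ be the zero
configuration on the side of $g$.  An $\varepsilon$-tracing point $z$ would
satisfy both
\[
 z(q)=x_g(a)=0\qquad\text{and}\qquad z(q)=x_q(e)=1.
\]
So $(x_h)$ is not a $(T,\delta)$-pseudo-orbit.  Errors occur only across
$\{u,v\}$, where $\sigma_uy$ and $\sigma_vy$ are compared with zero.  One of
these must therefore be nonzero on $D$, which means that $u$ or $v$ lies in
$D^{-1}q$.  As this holds for every edge of $[g,q]_T$, that path has length
at most $2|D|$.

(ii)$\Rightarrow$(i).
Put $R=\operatorname{str}_S(T)$.  Take any path from $x$ to $y$ in $C_S$ and
replace each edge by the $T$-geodesic between its endpoints.  The new path
stays within $R$ of the old one.  Being a path in $T$, it visits every vertex
of $[x,y]_T$.  So $C_S$ has bottlenecks, with $\gamma=[x,y]_T$.

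Apply Proposition~\ref{prop:tree} with $G=\Gamma$.  The stabilizer of a
vertex $\tau$ of $Z$ permutes the elements $x\in\Gamma$ that minimize
$d_Z(\phi(x),\tau)$.  There are finitely many of these, because $\phi$ is a
quasi-isometry.  Since $\Gamma$ acts freely on itself, the stabilizer is
finite.  Lemma~\ref{lem:KPS} completes the proof.
\end{proof}

\section{Replacement paths and coset shifts}
\label{sec:relative}

\subsection{The criterion for a fixed tree}

\begin{proof}[Proof of Theorem~\ref{thm:replacement}]
(a) Assume $T$-POTP, which clearly implies ordinary POTP.  Given $\eta>0$,
choose $\varepsilon$ so that every element of $S\cup\{e\}$ sends
$\varepsilon$-close points to $\eta/2$-close points.  Take the corresponding
$\delta$, and choose $\theta$ so that the same elements send $\theta$-close
points to $\delta$-close points.

Let $d(p,p')<\theta$ and $r=agv^{-1}$, where $v\in[g,ag]_T$.  Cut $T$ at an
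edge of $[g,ag]_T$ incident with $v$.  Put $x_h=hv^{-1}p$ on the side of $g$
and $x_h=hv^{-1}p'$ on the other side.  This is a $(T,\delta)$-pseudo-orbit,
so it is $\varepsilon$-traced by some $z$.  The point $agz$ is $\eta/2$-close
to both $ax_g=rp$ and $x_{ag}=rp'$.  Hence $d(rp,rp')<\eta$, which proves
equicontinuity.

For the converse, embed the space in $\{0,1\}^{\mathbb N}$ to obtain a
compatible ultrametric.  The sum in \eqref{eq:telescope} may then be replaced
by a maximum.  Along $[g,ag]_T$ all $r_i$ lie in $\mathcal R_S(T)$.  By
equicontinuity, for each $\eta$ there is $\delta$ such that all
$(T,\delta)$-pseudo-orbits are $(C_S,\eta)$-pseudo-orbits.  So ordinary POTP
gives $T$-POTP.

(b) The maps $\sigma_r|_X$, $r\in\mathcal R_S(T)$, are equicontinuous exactly
when, for each $c$, the functions $x\mapsto x(cr)$ are.  A family of
continuous functions from a compact space to a finite set is equicontinuous
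exactly when it is finite.  By shift invariance, $x\mapsto x(g)$ and
$x\mapsto x(h)$ coincide on $X$ exactly when $gh^{-1}\in P_\ell(X)$.  This
proves the first assertion.

In view of (a) and Lemma~\ref{lem:SFT}, it remains to show that ordinary POTP
forces finite type, the other half of \cite[Theorem~3.2]{ChungLee}.  Choose
$\varepsilon$ forcing agreement at $e$, the corresponding $\delta$, and $n$
such that agreement on $\Gamma_n$ implies $\delta$-closeness.  Suppose that
each $\sigma_gz$ agrees on $\Gamma_{n+1}$ with some $x_g\in X$.  Then $(x_g)$
is a $(C_S,\delta)$-pseudo-orbit, and a tracing point in $X$ takes the value
$x_g(e)=z(g)$ at every $g$.  Thus $z\in X$.
\end{proof}

\subsection{Commensurated subgroups}

Let $P$ be as in Theorem~\ref{thm:commensurated}.  Each double coset $PcP$ is
a finite union of right cosets, so $Y=\mathcal O_S(\Gamma,P)$ is locally
finite.  Changing $S$ changes its metric by a bounded factor.  The group
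$G=\Gamma//P$ acts on $Y$ by automorphisms, transitively on vertices.  The
stabilizer $G_o$ of the vertex $o=P$ is open, and its preimage in $\Gamma$ is
$P$.  It is also compact, being a closed permutation group with finite
orbits.  For an action on a locally finite tree, continuity and properness
mean that the vertex stabilizers are open and compact, respectively.

The coset full shift has left-period subgroup $P$, and it is an SFT because
$P$ is finitely generated.  Each set $cPf$ meets only finitely many right
cosets of $P$.  Theorem~\ref{thm:replacement}(b) therefore gives
\begin{equation}
 \mathcal A^{P\backslash\Gamma}\text{ has }T\text{-POTP}
 \quad\Longleftrightarrow\quad
 |P\backslash\mathcal R_S(T)|<\infty.
 \label{eq:coset}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:commensurated}]
We show that each of (i) and (ii) gives bottlenecks, that bottlenecks give
(ii) and (iii), and that (iii)$\Rightarrow$(iv)$\Rightarrow$(i).

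\emph{Condition \textup{(i)} gives bottlenecks.}
Let $T\subseteq C_S$ witness (i).  Adding generators of $P$ to $S$ does not
affect $T$-POTP, so we may assume that every coset $Pg$ is connected in
$C_S$.  By \eqref{eq:coset}, $\mathcal R_S(T)\subseteq P\Gamma_R$ for some
$R$.  Hence $d_Y(Pv,Pag)\leq R$ whenever $v\in[g,ag]_T$.  Any path from $Pg$
to $Ph$ in $Y$ is the image of a path from $g$ to $h$ in $C_S$, since the
cosets are connected.  Replacing the edges of the latter by $T$-geodesics
gives a path through every vertex of $[g,h]_T$.  So $Y$ has bottlenecks, with
$\gamma$ the image of $[g,h]_T$.

\emph{Condition \textup{(ii)} gives bottlenecks.}
Let $f$ be a quasi-isometry from $Y$ to a tree.  All bounds in this paragraph
depend only on the constants of $f$.  For each vertex $\tau$ of
$[f(x),f(y)]$, choose $z_\tau$ with $f(z_\tau)$ boundedly close to $\tau$.
The image of any path from $x$ to $y$ passes boundedly close to $\tau$, so
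the path passes boundedly close to $z_\tau$.  Join $x$, the successive points
$z_\tau$, and $y$ by geodesics.  These have bounded length, so they form the
required path $\gamma$.

\emph{Bottlenecks give \textup{(ii)} and \textup{(iii)}.}
Apply Proposition~\ref{prop:tree} to $G$.  The quasi-isometry $\phi$ proves
(ii).  A vertex $\tau$ of $Z$ lies on some segment $[\phi(x),\phi(y)]$, so
$G_\tau$ contains $G_x\cap G_y$.  It is thus open, and hence closed.  The
orbit $G_\tau o$ has bounded image under $\phi$, so it is finite.  Thus
$G_\tau$ lies in finitely many cosets of $G_o$ and is compact.

(iii)$\Rightarrow$(iv).
Subdivide the edges of the tree.  All vertex and edge stabilizers in $G$ are
compact and open, hence commensurable with $G_o$.  Their preimages in
$\Gamma$ are therefore commensurable with $P$.  Since the stabilizers are
open and the image of $\Gamma$ is dense, $\Gamma$ has the same orbits as $G$.
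Now apply Theorem~\ref{thm:BS}.

(iv)$\Rightarrow$(i).
The Bass--Serre tree $Z$ is cocompact, and it is locally finite because the
edge groups have finite index in the vertex groups.  Let $H$ be a vertex
group, the stabilizer of $\tau$.  It is commensurable with $P$, and hence
finitely generated.  The map $\psi(g)=g^{-1}\tau$ has the cosets $Hg$ as its
fibers, and
\begin{equation}
 d_Z(\psi(g),\psi(h))=d_Z(\tau,\psi(hg^{-1})).
 \label{eq:orbit}
\end{equation}
Every vertex of $Z$ lies within some fixed distance $L$ of $\Gamma\tau$.  At
each vertex outside this orbit, choose an edge leading closer to the orbit,
and contract all the chosen edges.  The result is a tree $U$ with vertex set
$\Gamma\tau$, on which $d_U\leq d_Z\leq(2L+1)d_U$.

Choose $S$ to contain generators of $H$ and to meet each of the finitely many
cosets $Hc\neq H$ with $d_Z(\tau,\psi(c))\leq2L+1$.  Each fiber of $\psi$ is
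then connected in $C_S$.  By \eqref{eq:orbit}, fibers over adjacent vertices
of $U$ are joined by an edge of $C_S$.  Take a spanning tree of each fiber
and one joining edge for each edge of $U$.  Together these form a spanning
tree $T\subseteq C_S$, and $\psi$ maps $T$-geodesics onto $U$-geodesics.  For
$a\in S$ and $v\in[g,ag]_T$ we obtain
\[
 d_Z(\tau,\psi(agv^{-1}))=d_Z(\psi(v),\psi(ag))
 \leq(2L+1)\,d_U(\psi(g),\psi(ag))\leq(2L+1)\,d_Z(\tau,\psi(a)).
\]
So $\mathcal R_S(T)$ lies in finitely many right cosets of $H$, and hence in
finitely many right cosets of $P$.  Now \eqref{eq:coset} gives (i).
\end{proof}

\end{document}
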